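\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\A}{\mathbf A}
\newcommand{\D}{\mathbf D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\CPb}{\overline{\mathbf{CP}}{}^{2}}
\newcommand{\Spinc}{\operatorname{Spin}^c}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Min}{\operatorname{Min}}

\begin{document}
\title{Rational Blowdowns without Simple Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

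\section{Introduction}

A rational blowdown removes a negative definite plumbing from a smooth
$4$-manifold and fills the hole with a rational ball. Fintushel and Stern
introduced this operation for the chains $C_p$ with weights
$-(p+2),-2,\dots,-2$. Their basic theorem \cite[Theorems 5.1 and 5.11]{FS1}
concerns a closed simply connected manifold of simple type with $b^+>1$. It
says that blowing down $C_p$ multiplies each term of the Donaldson series by a
universal constant. They made this explicit for taut embeddings and for log
transforms, and so computed the Donaldson series of the elliptic surfaces.

In this paper we give an explicit formula which does not assume simple type,
and which holds also when $b^+=1$ and for manifolds with boundary. The chain
$C_p$ may be replaced by the resolution of any rational surface singularity,
and the rational ball by any negative definite filling with $b_1=0$. We also
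show that the formula fails for every other negative definite tree.

Manifolds are smooth, compact and oriented. Each carries a Hermitian line
bundle $w$, usually omitted from the notation, and gluings respect these
bundles. We write $D_X$ for the Donaldson invariant of $U(2)$ bundles with
determinant $w$. It is linear on $\A(X)=\Sym(H_0\oplus H_2)\otimes\Lambda H_1$,
formed with rational coefficients, and $x$ is the class of a point. Call a
connected $4$-manifold \emph{definite} if $b_1=b^+=0$ and its boundary consists
of rational homology spheres. Put
\[
\theta=\sum_{k\text{ odd}}q^{k^2/8},\qquad
h=\Big(\sum_{n\in\Z}(-1)^nq^{n^2}\Big)^{-2},\qquad
G=\frac{h^2}{2\theta}\sum_{k\text{ odd}}k^2q^{k^2/8},
\]
and identify $x$ with the series $2+64q+\cdots$ determined by
\[
u:=x^2-4=256\,q\prod_{n\ge1}(1+q^n)^{24}.
\]
For a definite filling $Z$ of $Y$, $\ft\in\Spinc(Y)$ and $\xi\in H_2(Z)$, set
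\begin{equation}\label{theta}
\Theta_{Z,\ft}(e^\xi)=\theta^{-b_2(Z)}e^{G\xi^2}
\sum_{\fs|_Y=\ft}\ve(K)\,q^{-K^2/8}e^{hK\cdot\xi}.
\end{equation}
The sum is over spin$^c$ structures on $Z$, with $K=c_1(\fs)$ and
$\ve(K)=e^{\pi i(w^2+w\cdot K)/2}$. Expanding in $\xi$ defines a
$\Q[x]$-linear map $\Theta_Z=(\Theta_{Z,\ft})_\ft$ on $\A(Z)$.

Let $Z$ and $Z'$ be definite fillings of $Y$. An \emph{exterior} is a connected
$4$-manifold $X^*$, with $-Y$ as a boundary component, such that $X=X^*\cup Z$
and $X'=X^*\cup Z'$ are of one of the following kinds.
\begin{enumerate}
\item[(i)] They are closed and $b^+>1$. The fundamental groups are arbitrary.
\item[(ii)] They are closed and simply connected, and $b^+=1$. The invariants
\cite{KoM} are then taken at a period point $H\in H_2(X^*;\R)$ such that
$H\cdot\zeta\ne0$ for all $\zeta\equiv w\pmod 2$ on either manifold. (Such $H$
exist if $w$ is odd on a class in $H_2(X^*)$, as one can arrange by a blowup.)
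\item[(iii)] They have nonempty admissible boundary, so that the invariants lie
in instanton Floer homology (see \S\ref{relative}).
\end{enumerate}
The homology orientations of $X$ and $X'$ are identified through $X^*$.

\begin{mainthm}\label{main}
Let $C$ be the plumbing given by a resolution of a rational surface
singularity, and let $Z$ and $Z'$ be definite fillings of $Y=\partial C$.
\begin{enumerate}
\item[(a)] Let $a\in\A(Z)$ and $a'\in\A(Z')$. The identity
\[
D_{X^*\cup Z'}(za')=D_{X^*\cup Z}(za)
\]
holds for all exteriors $X^*$ and all $z\in\A(X^*)$ if and only if
$\Theta_{Z'}(a')=\Theta_Z(a)$.
\item[(b)] If $Z=C$, then for every $a'\in\A(Z')$ these $|H_1(Y)|$ linear
equations have a solution $a\in\A(C)$.
\end{enumerate}
\end{mainthm}

Suppose that $Z'=B$ is a rational ball and that $w$ is trivial on $B$ and $C$.
Let $m(\ft)$ be the number of extensions of $\ft$ over $B$. Then the rational
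blowdown $X_B$ of $X\supset C$ has $D_{X_B}(z)=D_X(za)$, where $a$ is any
polynomial with $\Theta_{C,\ft}(a)=m(\ft)$ for all $\ft$. For the usual
blowdown of a sphere $s$ of square $-4$, this reads
\begin{equation}\label{minusfour}
D_{X_B}(z)=\tfrac1{24}D_X\big((16-4xs^2-s^4)\,z\big).
\end{equation}
Under the hypothesis of simple type we can evaluate all the universal
constants.

\begin{mainthm}\label{simple}
Let $X$ be closed and simply connected, of simple type, with $b^+>1$ and
$\D_X=\exp(Q/2)\sum a_se^{\kappa_s}$. Let $C\subset X$ be as in
Theorem~\ref{main}, with $b_2(C)=n$, and let $B$ be a rational ball bounded by
$\partial C$. Then on $H_2(X^*)$
\[
\D_{X_B}=\exp(Q/2)\sum_{(\kappa_s|_C)^2=-n}
2^n\,\frac{m(\ft_s)}{\nu(\ft_s)}\,a_se^{\kappa_s}.
\]
Here $\ft_s$ is the spin$^c$ structure which $\kappa_s$ induces on
$\partial C$, and $\nu(\ft)$ is the number of characteristic vectors of $C$ of
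square $-n$ which induce $\ft$.
\end{mainthm}

\begin{mainthm}\label{sharp}
Let $C$ be a plumbing of spheres along a negative definite tree which is not
rational. There are a closed simply connected $X=X^*\cup C$ with $b^+>1$, and
classes $a\in\A(C)$ and $z\in\A(X^*)$, such that $\Theta_C(a)=0$ and
$D_X(za)\neq0$.
\end{mainthm}

Rational blowdowns along more general configurations are due to Park \cite{P}
and to Stipsicz, Szab\'o and Wahl \cite{SSW}. Their effect is known in
Seiberg--Witten theory \cite{P} and in Heegaard Floer theory \cite{R}.
Theorem~\ref{simple} is what these results predict by way of Witten's
conjecture, for which see \cite{GNY,FL}. We do not use that conjecture. It does
not address cases (ii) and (iii), where the simple type relation is false in
general. The closest earlier results without simple type are the blowup formula
\cite{FS2} and Wieczorek's relations for a single sphere \cite{W}. The theta
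function form of the blowup formula comes from \cite{GZ,MW}.

The paper is arranged as follows. In \S\ref{topology} we use Kirby calculus to
show that an invertible invariant of definite $2$-handle cobordisms is trivial
if it ignores blowups. Section~\ref{thetas} treats the functions $\Theta_Z$,
and \S\ref{relative} collects the gauge theory. There we cut along
$S^1\times\Sigma$, as Mu\~noz and Fr\o yshov do \cite{Mu,Fr}, so that no new
analysis of reducible connections is needed. In \S\ref{basic} we show that
every definite cobordism acts by its theta function once $x^2-4$ is inverted.
The use of immersed spheres in that section follows \cite{FS3,W}. In
\S\ref{rational} we show that nothing is lost by this inversion when $C$ is
rational, using the induction of Ozsv\'ath and Szab\'o \cite{OS} (see
\cite{ABDS} for framed instanton homology). This proves Theorem~\ref{main}.
Theorems~\ref{simple} and~\ref{sharp} are proved in \S\ref{simpletype}.

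\section{The Topology of Definite Cobordisms}\label{topology}

The letter $Y$ always denotes a rational homology sphere with a base ball.
Cobordisms between such manifolds carry a tube $I\times D^3$ joining the base
balls, and a filling is viewed as a cobordism from $S^3$. We write $W'W$ for
$W$ followed by $W'$. Let $\cN$ be the category of definite cobordisms built
from $2$-handles alone.

A framed knot in $Y$ has a self-linking number $r\in\Q$, and we call the knot
positive or negative according to the sign of $r$. Surgery multiplies $|H_1|$
by $|r|$. Read from its other end $Y'$, the trace of the knot is the trace of a
knot in $-Y'$ with self-linking number $1/r$.

A \emph{cap} of $Y$ is a simply connected morphism $Y\to Y_+$ of $\cN$ with
$H_1(Y_+)=0$. A \emph{cup} is a simply connected morphism $Y_-\to Y$ of $\cN$
with $H_1(Y_-)=0$.

\begin{lem}\label{caps}
Every $Y$ has a cap and a cup.
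\end{lem}

\begin{proof}
First kill $\pi_1$ by $2$-handles with very negative framings. Suppose that the
new end has $H_1\ne0$. If some knot in it has nonintegral self-linking, frame
the knot so that $-1<r<0$. Otherwise, since the linking form is nondegenerate,
there are two knots with $r=-1$ whose linking number lies in $(0,1)$. In either
case the trace is definite and surgery lowers $|H_1|$. Repeating this gives a
cap. A cap of $-Y$, turned upside down, is a cup of $Y$.
\end{proof}

\begin{lem}\label{handles}
Every definite cobordism is a composite $W_2W_1$ of definite cobordisms such
that $PW_1$ and $W_2P'$ lie in $\cN$ for some $P,P'$ in $\cN$.
\end{lem}

\begin{proof}
Use only handles of index $1$, $2$ and $3$. Let $W_1$ consist of the
$1$-handles and equally many $2$-handles which cancel them in rational
homology. Let $W_2$ be the rest. Take $P$ to be the trace of a link whose
components cancel the $1$-handles geometrically, with very negative framings.
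Upside down, $W_2$ has only $1$- and $2$-handles, and the same construction
gives $P'$.
\end{proof}

\begin{prop}\label{kirby}
Let $\cL$ be a functor from $\cN$ to a groupoid which takes
$(I\times S^3)\#\CPb$ to the identity. Then there are isomorphisms
$\lambda_Y:\cL(S^3)\to\cL(Y)$, with $\lambda_{S^3}=1$, such that
$\cL(P)\lambda_Y=\lambda_{Y'}$ for every $P:Y\to Y'$ in $\cN$.
\end{prop}

\begin{proof}
We extend $\cL$ to arbitrary framed links and apply Kirby's theorem. For a
negative knot $a\subset Y$, let $\cL(a):\cL(Y)\to\cL(Y_a)$ be the value on its
trace. If $a$ is positive, the dual knot $a^*\subset Y_a$ is negative, and we
put $\cL(a)=\cL(a^*)^{-1}$. We write $b|a$ for the knot $b$ viewed in $Y_a$.

\emph{Step 1. If $Y_a$, $Y_b$ and $Y_{ab}$ are rational homology spheres, then}
\begin{equation}\label{square}
\cL(b|a)\cL(a)=\cL(a|b)\cL(b).
\end{equation}
By passing to dual knots we may base this square at any of its vertices.
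Suppose that $b$ and $b|a$ have the same sign. By additivity of the signature,
so do $a$ and $a|b$. Base the square at the vertex where both knots are
negative. Both sides of \eqref{square} are then the value of $\cL$ on the trace
of $a\cup b$. Call such a square \emph{easy}. A square in which $a$ and $b$
have opposite signs is easy.

If the square is not easy, we may base it and orient the knots so that the
linking matrix lies in the open set
\[
\Omega=\{a^2<0,\quad b^2<0,\quad a\cdot b>\sqrt{a^2b^2}\,\}.
\]
Let $c$ be an unknot with nonzero framing such that the linking matrix is still
in $\Omega$ after surgery on $c$. By additivity of the signature, $c$ has the
same sign at all four vertices. In the cube formed by $a,b,c$, the four faces
parallel to $c$ are therefore easy. So \eqref{square} holds in $Y$ if and only
if it holds in $Y_c$.

Now do two such surgeries. The first unknot has framing $-k$ and linking
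numbers $(1,1)$ with $(a,b)$. The second has framing $k$ and linking numbers
$(1,-1)$. Together they fix $a^2$ and $b^2$ and raise $a\cdot b$ by $2/k$. For
$k$ large we can repeat this, without leaving $\Omega$, until $(a+b)^2>0$.

Join the framing annuli of $a$ and $b$ by a band. This gives a pair of pants
whose third boundary curve $d$, with the surface framing, has self-linking
$(a+b)^2>0$. Surgery on any one of $a,b,d$ makes the other two isotopic as
unoriented framed knots. The resulting identifications of $Y_{ab}$, $Y_{ad}$
and $Y_{bd}$ are supported in the surgered neighborhood of the pants. This is a
handlebody, so the identifications are compatible up to isotopy. The squares
$(a,d)$ and $(b,d)$ are easy, and hence
\begin{align*}
\cL(b|a)\cL(a)&=\cL(d|a)\cL(a)=\cL(a|d)\cL(d)\\
&=\cL(b|d)\cL(d)=\cL(d|b)\cL(b)=\cL(a|b)\cL(b).
\end{align*}

\emph{Step 2. Links.} Call a framed link \emph{generic} if surgery on each
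sublink is a rational homology sphere. By Step 1, for a generic link $L$ the
composite $\cL(L)$ of the maps of its components does not depend on their
order.

Suppose only that $Y_L$ is a rational homology sphere. Choose a link $A$,
disjoint from $L$, which is generic in $Y$ and in $Y_L$, and such that $L$ is
generic in $Y_A$. The meridians of any link containing $L$, with framing $-k$,
will do for $k$ large, since surgery on them adds $k^{-1}I$ to the linking
matrix. Put
\[
\cL(L)=\cL(A|L)^{-1}\cL(L|A)\cL(A).
\]
To compare two choices $A$ and $A'$, let $A''$ consist of such meridians for
$L\cup A\cup A'$. For $k$ large, $A\cup A''$ is generic in $Y$ and in $Y_L$,
the link $L\cup A''$ is generic in $Y_A$, and $L\cup A$ is generic in
$Y_{A''}$. The four resulting commutative squares show that $A$ gives the same
answer as $A''$, and so does $A'$. Using the meridians of $L\cup L'$ for all
three terms, we also get
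\begin{equation}\label{mult}
\cL(L\cup L')=\cL(L'|L)\cL(L)
\end{equation}
whenever these terms are defined.

\emph{Step 3.} Choose a link $L\subset S^3$ and a based diffeomorphism
$S^3_L\cong Y$, and put $\lambda_Y=\cL(L)$. A $\pm1$-framed unknot in $S^3$ has
value $1$. So by \eqref{mult}, $\lambda_Y$ is unchanged when such a component
is blown up or down. By Kirby's theorem in the form of Fenn and Rourke, these
moves realize any given diffeomorphism between two surgered manifolds up to
isotopy \cite[Theorem 5.3.6]{GS}.

The isotopy may move the base ball, so we must check that a based
diffeomorphism $f$ of $Y$ which is freely isotopic to the identity has
$\cL(f)=1$. Let $U$ be a cup of $Y$, blown up so as not to be spin. Composing
$U$ with $f$ only changes its tube. In a simply connected non-spin
$4$-manifold, any two framed arcs with the same ends are isotopic. Hence
$\cL(f)\cL(U)=\cL(U)$. Thus $\lambda_Y$ is well defined, and \eqref{mult} gives
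the proposition.
\end{proof}

\section{Theta Functions of Definite Cobordisms}\label{thetas}

Let $\cO=\C[[q]]=\C[[x-2]]$, and let $F$ be the field of Puiseux series in $q$.
Put $\A_\cO=\A\otimes_{\Q[x]}\cO$ and $M(Y)=F^{\Spinc(Y)}$. For a definite
cobordism $W:Y\to Y'$ we use \eqref{theta} with $\fs$ prescribed at both ends.
This gives matrices $\Theta_W(a):M(Y)\to M(Y')$. Spin$^c$ structures glue
uniquely along a rational homology sphere, so
\begin{equation}\label{compose}
\Theta_{W'W}(a'a)=\Theta_{W'}(a')\,\Theta_W(a).
\end{equation}

The blowup functions of \cite{FS2} are
$\mathsf B(x,t)=e^{-xt^2/6}\sigma_3(t)$ and
$\mathsf S(x,t)=e^{-xt^2/6}\sigma(t)$. Here the Weierstrass cubic has roots
$\epsilon_j$ with $\epsilon_3=-x/3$ and
$(\epsilon_3-\epsilon_1)(\epsilon_3-\epsilon_2)=1$. Put $q=e^{2\pi i\tau}$. In
terms of Jacobi's theta constants,
\[
\theta=\vartheta_2,\qquad h=(\vartheta_3\vartheta_4)^{-1},\qquad
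x=h^2(\vartheta_3^4+\vartheta_4^4),
\]
so the two differences of roots are $-h^2\vartheta_3^4$ and
$-h^2\vartheta_4^4$. Write the sigma functions as theta functions, and use
$\vartheta_1'=\vartheta_2\vartheta_3\vartheta_4$ and $\mathsf B=1+O(t^4)$. For
the exceptional class $e$ this gives
\begin{equation}\label{BS}
\Theta_{\CPb}(e^{te})=\mathsf B(x,t)\ \text{ if }w=0,\qquad
\Theta_{\CPb}(e^{te})=\mathsf S(x,t)\ \text{ if }w=e.
\end{equation}

Let $Z$ be a simply connected definite filling of $Y$, or a cup or a cap of
$Y$. The characteristic vectors inducing a given $\ft\in\Spinc(Y)$ form a coset
of $2H_2(Z)$. Put $d(K)=-K^2/8$. Let $d_\ft$ be its minimum on this coset,
attained on the finite set $\Min(\ft)$. Then
$\Theta^\circ_\ft=\theta^{b_2(Z)}q^{-d_\ft}\Theta_{Z,\ft}$ takes values in
$\cO$, and
\begin{equation}\label{leading}
\Theta^\circ_\ft(e^\xi)\equiv
e^{\xi^2/2}\sum_{K\in\Min(\ft)}\ve(K)e^{K\cdot\xi}\pmod q.
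\end{equation}
The right sides are linearly independent. So there are $p_\ft\in\A_\cO(Z)$ with
\begin{equation}\label{dual}
\Theta^\circ_\ft(p_{\ft'})=\delta_{\ft\ft'}.
\end{equation}
In particular the $\Theta_Z(a)$ span $M(Y)$ for a cup, and its dual for a cap.

Grade $\A(Z)$ and $\Q[x,u^{-1}]$ modulo $4$, giving $H_2$ degree $1$ and $x$
degree $2$.

\begin{lem}\label{modular}
If $Z$ is a definite filling of an integral homology sphere, then $\Theta_Z$
maps $\A(Z)$ into $\Q[x,u^{-1}]$ and has degree $w^2$ modulo $4$.
\end{lem}

\begin{proof}
The sum in \eqref{theta} is $|H_1(Z)|$ times a sum over the characteristic
vectors of a unimodular lattice $\Lambda$. Choose real coordinates with
$\xi^2=-\sum\xi_j^2$, and let
$\rho=\Theta_Z(e^\xi)/\prod\mathsf B(x,\xi_j)$. A Taylor coefficient $f$ of
$\rho$ of order $k$ is holomorphic in the upper half plane. It vanishes unless
$k\equiv w^2\pmod2$, by the symmetry $K\mapsto-K$. It is invariant under
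$\tau\mapsto\tau+1$, since $K^2\equiv-b_2(Z)\pmod8$.

Let $\tau'=-1/\tau$. By Poisson summation, $\rho$ is a constant times the ratio
of
\[
\sum_{\lambda\in\Lambda}(-1)^{\lambda^2}e^{-\pi i\tau'(\lambda+w/2)^2}
e^{h'(2\lambda+w)\cdot\xi}
\]
to the same sum for the diagonal lattice with $w=0$. Here $h'$ is a constant
times $(\vartheta_2\vartheta_3)(\tau')^{-1}$. The substitution
$\tau'\mapsto\tau'+2$ multiplies $h'$ by $-i$ and $x$ by $-1$, so it multiplies
$f$ by $i^{-w^2-k}$.

The two substitutions generate $\Gamma_0(2)/{\pm1}$, and $u$ identifies the
quotient of the upper half plane by this group with $\C^*$. The two expansions
show that $f$ is meromorphic at the cusps. If $k+w^2\equiv0\pmod4$, it follows
that $f\in\C[u^{\pm1}]$. If $k+w^2\equiv2$, then $xf$ lies in $\C[u^{\pm1}]$
and vanishes at $u=-4$, so $f\in x\,\C[u^{\pm1}]$. The coefficient of $t^k$ in
$\mathsf B$ is a polynomial in $x$ of degree $k$ in our grading. So the lemma
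holds over $\C$, and it holds over $\Q$ because the $q$-expansions are
rational.
\end{proof}

\begin{lem}\label{descent}
Let $Z$ and $Z'$ be definite fillings of $Y$.
\begin{enumerate}
\item[(a)] A relation $\Theta_Z(a)=\Theta_{Z'}(a')$, with $a\in\A(Z)$ and
$a'\in\A(Z')$, is a sum of such relations between homogeneous elements
satisfying $\deg a+w_Z^2\equiv\deg a'+w_{Z'}^2\pmod 4$.
\item[(b)] The kernel of $\Theta_Z$ on $\A_\cO(Z)$ is spanned over $\cO$ by its
kernel on $\A(Z)$.
\item[(c)] Let $Z$ be simply connected and $a'\in\A(Z')$ homogeneous. If
$\Theta_Z(a)=\Theta_{Z'}(a')$ has a solution $a\in\A_\cO(Z)$, it has one in
$\A(Z)$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a cap $W$. By \eqref{compose} and \eqref{dual}, the equation
$\Theta_Z(a)=\Theta_{Z'}(a')$ is equivalent to the system
$\Theta_{WZ}(ba)=\Theta_{WZ'}(ba')$, $b\in\A(W)$. By Lemma~\ref{modular} this
system is graded and has coefficients in $\Q[x,u^{-1}]$. This proves (a). For
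$a$ of bounded degree in $H_2(Z)$, finitely many of the equations imply the
rest. So (b) follows from the flatness of $\cO$ over $\Q[x]$.

For (c), consider the ideal of those $f\in\C[x]$ for which the system, with
$fa'$ in place of $a'$, is solvable over $\C[x]$. By faithful flatness, $x_0$
is not a zero of this ideal if the system is solvable over some discrete
valuation ring dominating the local ring at $x_0$. Thus $2$ is not a zero. By
(a) the ideal is graded, so $-2$ is not a zero either. Any other $x_0$ equals
$x(\tau_0)$ for some $\tau_0$ in the upper half plane. At $\tau_0$ the
functions $e^{-G\xi^2}\Theta_{Z,\ft}(e^\xi)$ are nonzero Fourier series with
disjoint sets of frequencies, so they are linearly independent. Hence the
system is solvable over the ring of holomorphic germs at $\tau_0$. The ideal is
therefore $(1)$. A rational linear system which is solvable over $\C$ is
solvable over $\Q$.
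\end{proof}

\section{Relative Donaldson Invariants}\label{relative}

A closed $3$-manifold $N$ is \emph{admissible} if each component contains a
closed oriented surface on which $w$ is odd. Its instanton homology $I(N)$,
formed with determinant one gauge transformations, is a finite dimensional
complex vector space with a relative $\Z/8$ grading. The class $x$ acts with
degree $4$, and $u$ acts nilpotently \cite{Fr,CS}. We use four known results.

\smallskip\noindent
{\bf Gluing} \cite{D,KM2}. A connected cobordism $X$ between admissible
manifolds induces maps $D_X(z)$, $z\in\A(X)$, which compose under gluing. Up to
a boundary term, the degree of $D_X(z)$ is
$-2w^2-\frac32(\chi+\sigma)-2\deg z$. If a closed manifold with $b^+\ge1$ is
split along a connected admissible manifold, its invariant is the pairing of
the invariants of the two sides. When $b^+=1$, this is the invariant for
metrics with a long neck. Signs are fixed by homology orientations, to which a
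definite piece contributes nothing.

\smallskip\noindent
{\bf The blowup formula} \cite{FS2}. We have
$D_{X\#\CPb}(ze^{te})=D_X(z\,\Theta_{\CPb}(e^{te}))$, where the last factor is
$\pm\mathsf B$ or $\pm\mathsf S$ as in \eqref{BS}. The proof is local. It
applies to cobordism maps (see \cite[\S5.1]{BS}), and when $b^+=1$ it applies
at period points of $X$ which lie on no wall of the blowup (see \cite{GZ}).

\smallskip\noindent
{\bf Floer's exact triangle} \cite[Theorem 2.1 and \S3]{Sc}. Let
$W_r:Y\to Y_r$ be the trace of a knot with self-linking $r$. There is a
triangle of $2$-handle cobordisms
\begin{equation}\label{triangle}
Y\xrightarrow{W_r}Y_r\xrightarrow{W'}Y_{r+1}\xrightarrow{-W_{r+1}}Y,
\qquad W'W_r=W_{r+1}\#\CPb .
\end{equation}
It induces an exact sequence after connected sum with an admissible manifold.
The bundle is odd on the exceptional sphere. One may twist by any $1$-cycle in
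the knot complement, so the bundle on $W_r$ may be prescribed. Up to sign, the
maps depend only on the associated $SO(3)$ bundles.

\smallskip\noindent
{\bf Mu\~noz's ring} \cite{Mu}, as stated in \cite[\S3]{CS}. Let
$N_g=S^1\times\Sigma_g$, $g\ge1$, with $w$ pulled back from a bundle of odd
degree on $\Sigma_g$. (All that follows holds for each odd degree.) The
quotient of $I(N_g)$ by its degree $4$ involution is spanned by the invariants
of $D^2\times\Sigma_g$. These identify it with
\[
\bigoplus_{k=0}^g\Lambda^k_0H_1(\Sigma_g)\otimes R/J_{g-k},\qquad
R=\C[\alpha,\beta,\gamma].
\]
Here $\Lambda_0^k$ is the primitive part, $\alpha=2[\Sigma_g]$, $\beta=-4x$,
and $\gamma\in\Lambda^2H_1$ is $-2$ times the intersection form. The ideals
$J_k=(f_k,f_{k+1},f_{k+2})$ are decreasing, where $f_0=1$, $f_k=0$ for $k<0$,
and
\[
f_{k+1}=\alpha f_k+k^2(\beta+(-1)^k8)f_{k-1}+2k(k-1)\gamma f_{k-2}.
\]

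For a filling $Z$ of $Y$, let $\phi_g(Z,a)\in I(N_g\#Y)$ be the invariant of
the boundary sum $(D^2\times\Sigma_g)\natural Z$.

\begin{lem}\label{transfer}
Let $Z$ and $Z'$ be definite fillings of $Y$. If $\phi_g(Z,a)=\phi_g(Z',a')$
for all $g$, then $D_X(za)=D_{X'}(za')$ for every exterior $X^*$ and every
$z\in\A(X^*)$.
\end{lem}

\begin{proof}
Suppose that $X^*$ contains a surface $\Sigma$ of genus $g\ge1$ and square zero
on which $w$ is odd, and that $z$ is supported in its complement. Cutting along
$N_g\#Y$ gives
\begin{equation}\label{cut}
D_X(za)=\Psi_z(\phi_g(Z,a)),
\end{equation}
where $\Psi_z$ is linear and independent of $Z$. In case (iii) we take $\Sigma$
in a collar of $\partial X$. This works for all $z$, and $\Psi_z$ commutes
with $x$.

In case (i), take $H\in H_2(X^*;\Z)$ with $H^2>0$ and an even $n>0$. Blow up
$m=n^2H^2$ times. Let $\Sigma$ represent $nH-\sum e_i$ in the blowup $\hat X$,
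and use the bundle $\hat w=w+e_1$. For $\eta\in H_2(X^*)$ put
$t=-n\,\eta\cdot H$, so that $\eta+te_1$ is orthogonal to $\Sigma$. If $y$ is a
product of classes from $H_0$ and $H_1$, then
\[
D_{\hat X}\Big(e^{\eta+te_1}\frac{t}{\mathsf S(x,t)}\,ya\Big)
=t\,D_X(e^\eta ya).
\]
Equation \eqref{cut} applies to the left side, and the result follows.

In case (ii) we argue in the same way, but must identify the chamber. A given
homogeneous part of the last identity involves only walls with
$\zeta^2\ge-\delta$, where $\delta$ does not depend on $n$. Perturb the period
point $H$ within its chambers and scale it to lie in $H_2(X^*;\Z)$. Take
$n>7\delta$. We claim that no $\hat\zeta\equiv\hat w\pmod2$ with
$\hat\zeta^2\ge-\delta$ has $\hat\zeta\cdot H\ge0\ge\hat\zeta\cdot\Sigma$.

Otherwise write $\hat\zeta=s\Sigma+v$, with $s\ge0$ and $v\perp H$. Then
\begin{equation}\label{wall}
|v^2|+2s\,|\hat\zeta\cdot\Sigma|\le\delta .
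\end{equation}
Let $2k$ be an even integer nearest to $s$, and put $s'=s-2k$. For $i\ge2$ the
$e_i$-coordinate of $v$ has absolute value at least $|s'|$, so
$ms'^2\le2\delta$. Write
\[
\hat\zeta-2k\Sigma=s'\Sigma+v=\zeta-\sum m_ie_i,\qquad \zeta\in H_2(X;\Z).
\]
Then $\zeta\equiv w\pmod 2$ and $\sum|m_i|\le\sum m_i^2\le6\delta$. If $s'=0$,
then $\zeta\perp H$ and $\zeta^2\ge-\delta$, which is excluded. So
$\zeta\cdot H$ is a nonzero integer with the sign of $s'$. Hence
$\hat\zeta\cdot\Sigma=n\,\zeta\cdot H-\sum m_i$ has that sign, and has absolute
value greater than $\delta$. Thus $s'<0$, which forces $s\ge1$ and contradicts
\eqref{wall}. This proves the claim.

As the neck is stretched, the period point $\omega$, normalized by
$\omega^2=1$, satisfies $\omega\cdot\Sigma\to0$, because $\Sigma$ has a copy in
each slice of the neck. A wall $\hat\zeta$ between $\omega$ and $\Sigma$ would
have $|\hat\zeta\cdot\Sigma|\le\sqrt\delta\,|\omega\cdot\Sigma|<1$, whereas
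$\hat\zeta\cdot\Sigma$ is odd. So $\omega$ lies in the chamber of $H$. The same
holds for $X'$.
\end{proof}

Adding a trivial handle to $0\times\Sigma_g$ gives an embedding
$D^2\times\Sigma_{g+1}\subset D^2\times\Sigma_g$. Its complement is a cobordism
from $N_{g+1}$ to $N_g$. Using these cobordisms, define
\[
V(Y)=\varprojlim_g\,I(N_g\#Y)_{(2)},\qquad T(Y)=V(Y)\otimes_\cO F.
\]
The subscript denotes the generalized eigenspace of $x$ for the eigenvalue $2$,
which is an $\cO$-module. A cobordism $W:Y\to Y'$, summed along its tube with
$I\times N_g$, induces maps $V(W,a)$ and $T(W,a)$. These are functorial for
definite cobordisms. For other cobordisms we choose the signs successively in
$g$ so as to pass to the limit. The triangle \eqref{triangle} is exact for $V$,
since the terms of the limit are finite dimensional, and hence it is exact
for~$T$.

The invariants of $D^2\times\Sigma_g$ define an element $\one\in V(S^3)$. For a
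filling $Z$, the element $V(Z,a)\one$ consists of the projections of the
$\phi_g(Z,a)$.

\begin{lem}\label{free}
{\rm(a)} If $b^+(W)>0$, then $V(W,1)$ is killed by a power of $q$.

{\rm(b)} The module $V(S^3)$ is torsion free, and $\one\notin qV(S^3)$.
\end{lem}

\begin{proof}
(a) Blow up $W$ to get a surface $\Sigma$, of genus $g_0$ say, as in the last
proof. In each genus, $V(W,1)$ is the map of the blowup evaluated on $e_1-e_2$,
and this class is orthogonal to $\Sigma$. Cutting out $D^2\times\Sigma$ shows
that a power of $u$ which kills $I(N_{g_0})$ kills this map, whatever the
genus.

(b) The element $\one$ is nonzero in genus one, where $q$ acts as zero. For the
other assertion, we claim that for each $g$ there is a $g'\ge g$ such that
$uf\in J_{g'}$ implies $f\in J_g$.

It is enough to prove this after localizing at each of the finitely many
maximal ideals containing $J_g$. Such an ideal contains $\fp=(v,\gamma)$, where
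$v$ is one of $\beta\pm8$, and locally $v^j,\gamma^j\in J_g$ for some $j$. For
the $k$ with $\beta+(-1)^k8=v$, the recursion gives
\[
\begin{pmatrix}f_k\\f_{k+1}\\f_{k+2}\end{pmatrix}
=A_k\begin{pmatrix}f_{k-2}\\f_{k-1}\\f_k\end{pmatrix},\qquad
A_k\equiv\begin{pmatrix}0&0&1\\0&0&\alpha\\0&0&\alpha^2\pm16(k+1)^2\end{pmatrix}
\pmod\fp .
\]
The last entry is a unit for $k$ large. Take $g'$ large and of this parity. The
product $A_{g'}A_{g'-2}\cdots$ of $2j$ factors has a unit in its upper right
corner, and its $2\times2$ minors lie in $\fp^{2j}$. So its rows are multiples
of the first row modulo $\fp^{2j}$, and
\[
J_{g'}\subset(f_{g'})+\fp^{2j}\subset(f_{g'},v^{j+1},\gamma^j).
\]
Since $f_{g'}$ is monic in $\alpha$, $v$ is not a zero divisor modulo
$(f_{g'},\gamma^j)$. Thus $vf\in J_{g'}$ implies
$f\in(f_{g'},v^j,\gamma^j)\subset J_g$. This proves the claim.

The map of Mu\~noz's rings from genus $g'+2g$ to genus $g$ is induced by the
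inclusion on homology. It is $R$-linear and kills $\Lambda^k$ for $k>2g$. By
the claim, it kills the kernel of $u$. The same is then true for the groups
$I(N_g)$ themselves, since the kernel of $u$ is graded and a homogeneous
element vanishes if its image in the quotient does. So $u$ is injective on the
inverse limit.
\end{proof}

\section{The Basic Theorem on Definite Cobordisms}\label{basic}

The following is a counterpart of the behavior of $HF^\infty$ under definite
cobordisms in Heegaard Floer theory.

\begin{thm}\label{local}
There are isomorphisms $T(Y)\cong M(Y)\otimes_FT(S^3)$, the obvious one for
$Y=S^3$, under which $T(W,a)=\Theta_W(a)\otimes1$ for every definite cobordism
$W$.
\end{thm}

The proof needs three lemmas. Note that a line bundle always extends over a
$2$-handle cobordism.

\begin{lem}\label{span}
Let $W:Y\to Y'$ be in $\cN$. The images of the maps $T(W,a)$, $a\in\A(W)$, span
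$T(Y')$, and the common kernel of these maps is zero.
\end{lem}

\begin{proof}
Both properties pass to composites, so let $W=W_r$ be a single handle, $r<0$.
Suppose first that $r\notin\Z$. We prove the spanning property by induction on
$\lceil-r\rceil$, using \eqref{triangle}. If $r>-1$, then $b^+(W')=1$. So
$T(W',1)=0$ by Lemma~\ref{free}, and $T(W_r,1)$ is onto. If $r<-1$, the blowup
formula gives
\begin{equation}\label{step}
T(W',1)\,T(W_r,e^{t\xi})=\pm\mathsf S(x,t)\,T(W_{r+1},e^{t\xi'})
\end{equation}
for suitable generators $\xi,\xi'$ of the rational homology groups. Since
$\mathsf S$ is $t$ times a unit, the span for $W_r$ maps onto the span for
$W_{r+1}$, which is $T(Y_{r+1})$ by induction. By exactness it also contains
the kernel of $T(W',1)$. So it is all of $T(Y_r)$.

Suppose next that $1/r\notin\Z$. Use the triangle upside down. It gives a
handle $W''$ preceding $W$ with $WW''=\tilde W\#\CPb$, where $\tilde W$ is a
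single handle whose self-linking, read from $Y'$, is $1/r+1$. An element $v$ of
the common kernel has the form $T(W'',1)v''$. If $1/r>-1$, then $b^+(W'')=1$
and $v=0$. Otherwise, as in \eqref{step}, $v''$ lies in the common kernel for
$\tilde W$. This is zero by induction on $\lceil-1/r\rceil$.

If $1/r\in\Z$, follow $W$ by the trace of a split unknot with framing $-2$, and
slide the first handle over the second. The composite now consists of two
successive handles with $1/r_1=1/(r-2)$ and $1/r_2=1/r-1/2$. Neither is an
integer. So the common kernel is zero for the composite, and hence for $W$. The
same construction upside down proves the spanning property when $r\in\Z$.
\end{proof}

\begin{lem}\label{spheres}
Let $W:Y\to Y'$ be definite and simply connected, and suppose that $H_2(W;\Z)$
has a basis of embedded spheres $S_i$. Then there are $\cO$-linear maps
$c(K):V(Y)\to V(Y')$, indexed by the characteristic vectors, such that
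\[
V(W,e^\xi)=e^{G\xi^2}\sum_K\ve(K)\,c(K)\,e^{hK\cdot\xi}.
\]
The sum is finite in each genus. The $c(K)$ do not change when $w$ is replaced
by $w+S_i$. If $K'=K\pm2S_i$ and $d(K')\ge d(K)$, then
$c(K')=q^{d(K')-d(K)}c(K)$.
\end{lem}

\begin{proof}
Let $E_n$ be the disk bundle over $S^2$ with Euler number $-n$. In the triangle
$S^3\to\partial E_{n+1}\to\partial E_n\to S^3$ the last map on $V$ is zero, by
both parts of Lemma~\ref{free}. By induction, $V(\partial E_n)$ is torsion free
for every bundle.

Attaching handles along $n-1$ meridians with framing $-1$ gives a morphism
$P:\partial E_n\to S^3$ of $\cN$ such that $PE_n=(I\times S^3)\#n\CPb$. Suppose
that $\Theta_{E_n}(a)=\Theta_{E_n}(a')$ with $a,a'\in\A_\cO(E_n)$. We allow the
two sides to use different extensions of a bundle on $\partial E_n$. By
\eqref{compose} and the blowup formula, every $V(P,b)$ kills
$V(E_n,a)\one-V(E_n,a')\one$. By Lemma~\ref{span} this difference is torsion,
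so it is zero. By \eqref{cut} the same relation then holds inside $W$.

Apply this to a neighborhood of $S=S_i$, with the elements $p_\ft$ of
\eqref{dual}. For $\eta\perp S$ we get
\begin{equation}\label{onesphere}
V(W,e^{tS+\eta})=\sum_{\ft\in\Spinc(\partial E_n)}
\Theta^\circ_\ft(e^{tS})\,V(W,p_\ft e^\eta).
\end{equation}
For the bundle $w+S$ the same formula holds with the same second factors; only
the numbers $\ve$ in the first factors change.

In each genus a power of $q$ acts as zero. So by \eqref{onesphere},
$e^{-G\xi^2}V(W,e^\xi)$ is killed there by a finite product of operators
$\partial_{S_i}-hk$, with distinct integers $k\equiv S_i^2\pmod2$. The
differences of the $hk$ are units. Decomposing into joint eigenfunctions gives
the expansion. It is unique, and so is compatible with the inverse limit. Both
$d$ and $\ve$ split according to $H_2(W;\Q)=\Q S\oplus S^\perp$. The other
assertions now follow by comparing the coefficients of $e^{hkt}$ in
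\eqref{onesphere}.
\end{proof}

Suppose that $K$ is joined to $K_0$ by steps $\pm2S_i$ along which
$d\le d(K)+k$, for an integer $k\ge0$. Then $q^{d(K)+k-d(\cdot)}c(\cdot)$ is
constant along the path, so
\begin{equation}\label{path}
q^kc(K)=q^{k+d(K)-d(K_0)}c(K_0).
\end{equation}

\begin{lem}\label{unimodular}
Let $W$ be a simply connected morphism of $\cN$ between integral homology
spheres. Then $T(W,a)=\Theta_W(a)\,t_W$ for an isomorphism $t_W$ which is
independent of $a$ and $w$.
\end{lem}

\begin{proof}
Represent a basis of $H_2(W)$ by immersed spheres, and blow up their double
points. The proper transforms and the exceptional spheres form a basis of
embedded spheres. By the blowup formula it suffices to treat the blowup, so we
may apply Lemma~\ref{spheres}.

All characteristic vectors lie in one coset of $2H_2(W)$. Fix $K_0$ minimizing
$d$. If $|K\cdot S_i|>|S_i^2|$ for some $i$, then one of the steps from $K$
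lowers $d$, and this applies to all but finitely many $K$. So \eqref{path}
holds for all $K$ with a single $k$. Hence
$q^kV(W,a)=q^k\Theta^\circ(a)c(K_0)$, which gives $t_W$. It is an isomorphism
by Lemma~\ref{span}. It is independent of $w$ because the $S_i$ generate
$H^2(W)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
Let $U:Y_-\to Y$ be a cup and $W:Y\to Y_+$ a cap. By Lemma~\ref{unimodular},
\[
T(W,b)\,T(U,a)=\Theta_W(b)\Theta_U(a)\;t_{WU}.
\]
The maps $a\otimes v\mapsto T(U,a)v$ and $a\otimes v\mapsto\Theta_U(a)\otimes v$
take $\A(U)\otimes T(Y_-)$ onto $T(Y)$ and onto $M(Y)\otimes T(Y_-)$, and they
have the same kernel. Both statements follow from this identity,
Lemma~\ref{span} and \eqref{dual}. So they induce an isomorphism
$j_U:T(Y)\to M(Y)\otimes T(Y_-)$. The isomorphism
$k_W=(1\otimes t_{WU})j_U$ satisfies
\[
T(W,b)=(\Theta_W(b)\otimes1)\,k_W .
\]
This equation determines $k_W$, which is therefore independent of $U$.

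For two caps we have $k_{W'}k_W^{-1}=1\otimes t_{W'U}t_{WU}^{-1}$. So
$t_{W'U}t_{WU}^{-1}$ is independent of $U$, as well as of $w$. Use these maps
to identify all the spaces $T(Y_+)$ with one space $\cL(Y)$. The $k_W$ then
give a canonical isomorphism $T(Y)\cong M(Y)\otimes\cL(Y)$.

Let $P:Y\to Y'$ be in $\cN$. If $W$ is a cap of $Y'$, then $WP$ is a cap of $Y$
with the same far end. This defines an isomorphism $\cL(P):\cL(Y)\to\cL(Y')$.
It is independent of $W$, as one sees by using the cups $U$ and $PU$. Thus
$\cL$ is a functor, and \eqref{compose} gives
\[
T(P,a)=\Theta_P(a)\otimes\cL(P).
\]
By the blowup formula, $\cL$ satisfies the hypothesis of
Proposition~\ref{kirby}. That proposition now proves the theorem for all
morphisms of $\cN$.

Finally, let $W_1$, $W_2$, $P$ and $P'$ be as in Lemma~\ref{handles}. The
theorem holds for $P$ and $PW_1$, so every $T(P,b)$ kills
$T(W_1,a)-\Theta_{W_1}(a)\otimes1$. By Lemma~\ref{span} the theorem holds for
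$W_1$. In the same way, the spanning property of $P'$ gives it for $W_2$.
\end{proof}

\section{The Donaldson Invariants of Rational Blowdowns}\label{rational}

Call a weighted forest $\Gamma$ \emph{rational} if each component is a
resolution graph of a rational singularity or of a smooth point. Let $C_\Gamma$
be the boundary sum of the corresponding plumbings, and $Y_\Gamma$ its
boundary. Rationality is preserved by deleting vertices and by lowering weights
\cite[\S6]{N}. N\'emethi \cite[Theorem 6.3]{N} proved that for a connected
rational graph each nonempty sublevel set of $d$, in the coset of any $\ft$, is
connected by steps $K\mapsto K\pm2v$ with $v$ a vertex. Fix
$K_\ft\in\Min(\ft)$. Working one component at a time, we see that for a
rational forest every $K$ in the coset of $\ft$ is joined to $K_\ft$ by a path
on which $d\le d(K)$.

\begin{prop}\label{plumbing}
If $\Gamma$ is rational, then for every $w$ the map
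\[
V(S^3)^{\Spinc(Y_\Gamma)}\to V(Y_\Gamma),\qquad
(v_\ft)\mapsto\sum V(C_\Gamma,p_\ft)v_\ft
\]
is an isomorphism. In particular $V(Y_\Gamma)$ is torsion free.
\end{prop}

\begin{proof}
The source is torsion free, and by Theorem~\ref{local} the map becomes an
isomorphism over $F$. So it is injective. Lemma~\ref{spheres} and \eqref{path}
with $k=0$ give $V(C_\Gamma,a)=\sum\Theta^\circ_\ft(a)\,c(K_\ft)$. So the image
of the map is the span $V'_\Gamma$ of the images of all the $V(C_\Gamma,a)$.
Say that $\Gamma$ is \emph{full} if $V'_\Gamma=V(Y_\Gamma)$ for all $w$. We
prove by induction on the number of vertices that every rational forest is
full. The empty forest is full.

Let $\Gamma'$ be obtained from a rational $\Gamma$ by lowering the weight of a
vertex $v$ by one. Consider the triangle
\[
V(Y_{\Gamma-v})\to V(Y_{\Gamma'})\xrightarrow{\pi}V(Y_\Gamma)\to
V(Y_{\Gamma-v}).
\]
The last cobordism has $b^+=1$, and its target is torsion free by induction. So
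the last map is zero and $\pi$ is onto. Since $\Gamma-v$ is full,
$\ker\pi\subset V'_{\Gamma'}$. As in \eqref{step},
\[
\pi\,V(C_{\Gamma'},e^\xi)=\pm\mathsf S(x,\xi_v)\,V(C_\Gamma,e^\xi),
\]
where $\xi_v$ is the coefficient of $v$ in $\xi$. Hence
$\pi(V'_{\Gamma'})=V'_\Gamma$. The bundles on the two plumbings differ modulo
$2$ exactly on $v$, so all bundles occur on both sides. It follows that
$\Gamma'$ is full if and only if $\Gamma$ is.

Any two rational weightings of a forest can be lowered to a common one. So it
suffices to find one rational weighting which is full. Choose a root in each
component, and give a vertex with $j$ children the weight $-1-j$. This forest
blows down completely. Its plumbing is a blowup of the $4$-ball, and it is full
by the blowup formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(a) Suppose that $\Theta_Z(a)=\Theta_{Z'}(a')$. We may assume that $a$ and $a'$
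are homogeneous as in Lemma~\ref{descent}(a). Then
$\phi_g(Z,a)-\phi_g(Z',a')$ is a homogeneous element of $I(N_g\#Y)$. By
Theorem~\ref{local}, $V(Z,a)\one-V(Z',a')\one$ is torsion, and by
Proposition~\ref{plumbing} it is zero. So our homogeneous element lies in the
generalized eigenspace of $x$ for the eigenvalue $-2$. The operator which acts
as $e^{\pi ij/4}$ in degree $j$ anticommutes with $x$, and so exchanges the
generalized eigenspaces for $2$ and $-2$. The element is an eigenvector of this
operator, so it is zero. Lemma~\ref{transfer} now gives the identity.

Conversely, suppose that the identity holds for all exteriors of the third
kind. Then $\phi_g(Z,a)=\phi_g(Z',a')$ for all $g$. So
$\Theta_Z(a)\otimes\one=\Theta_{Z'}(a')\otimes\one$, and $\one\ne0$ in $T(S^3)$
by Lemma~\ref{free}.

(b) We may assume that $a'$ is homogeneous. By Proposition~\ref{plumbing},
$V(Z',a')\one=\sum V(C,p_\ft)v_\ft$ with $v_\ft\in V(S^3)$. By
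Theorem~\ref{local}, $v_\ft=y_\ft\one$ in $T(S^3)$, where
\[
y_\ft=\theta^{b_2(C)}q^{-d_\ft}\,\Theta_{Z',\ft}(a').
\]
Lemma~\ref{free}(b) shows that $V(S^3)/\cO\one$ is torsion free, so
$y_\ft\in\cO$. Thus $\sum y_\ft p_\ft$ is a solution in $\A_\cO(C)$, and
Lemma~\ref{descent}(c) gives a solution in $\A(C)$.
\end{proof}

\noindent{\bf Example.} Let $C$ be a neighborhood of a sphere $s$ of square
$-4$. Index the spin$^c$ structures on $\partial C$ by $K\cdot s$ modulo $8$.
Then $m(\pm2)=1$ and $m(0)=m(4)=0$. Let $\psi_j$ be the functional with
$\psi_j(e^{ts})=e^{-2xt^2/3}\sigma_j(2t)$. We have
$\Theta_2+\Theta_{-2}=\psi_3$, while $\Theta_2-\Theta_{-2}$ is odd in $s$, and
$\Theta_0\pm\Theta_4$ are multiples of $\psi_1$ and $\psi_2$. Put
$y=\epsilon_j+x/3$. Then $y=0$ for $j=3$, and $y^2-xy+1=0$ otherwise. The
Taylor series of $\sigma_j$ gives $\psi_j(s^2)=-4y$ and
$\psi_j(s^4)=64xy-48y^2-32$. So
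\[
\psi_j\big(\tfrac1{24}(16-4xs^2-s^4)\big)=2(y^2-xy+1),
\]
which proves \eqref{minusfour}.

\section{Manifolds of Simple Type}\label{simpletype}

In this section $w=0$, and $X=X^*\cup C$ is closed, simply connected and of
simple type, with $b^+>1$. By \cite{KM1,FS3} its Donaldson series has the form
\[
\D_X(\eta)=D_X((1+x/2)e^\eta)=e^{\eta^2/2}\sum a_se^{\kappa_s\cdot\eta}.
\]
For now $C$ is any negative definite plumbing of spheres along a tree.

For $a\in\A_\cO(C)$, let $\hat a(K)$ be the value on $a|_{x=2}$ of the
functional $e^\xi\mapsto e^{\xi^2/2+K\cdot\xi}$. It is a polynomial in $K$, and
every polynomial arises in this way. For $a\in\A(C)$ and $\eta\in H_2(X^*)$,
\begin{equation}\label{insert}
D_X((1+x/2)e^\eta a)=
e^{\eta^2/2}\sum a_s\,\hat a(\kappa_s|_C)\,e^{\kappa_s\cdot\eta}.
\end{equation}
Let $\mathcal K$ be the finite set consisting of the $\kappa_s|_C$ and the
elements of all the sets $\Min(\ft)$.

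\begin{lem}\label{interpolate}
Let $y_\ft\in\cO$, and let $f:\mathcal K\to\C$ satisfy
$\sum_{K\in\Min(\ft)}f(K)=y_\ft(0)$ for all $\ft$. Then there is an
$a\in\A_\cO(C)$ with $\hat a=f$ on $\mathcal K$ and
$\Theta^\circ_\ft(a)=y_\ft$ for all $\ft$.
\end{lem}

\begin{proof}
Choose $a_0$ with $\hat a_0=f$ on $\mathcal K$. By \eqref{leading}, each
$y_\ft-\Theta^\circ_\ft(a_0)$ is divisible by $q$. Take
$a=a_0+\sum(y_\ft-\Theta^\circ_\ft(a_0))p_\ft$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{simple}]
We must solve $\Theta^\circ_\ft(a)=y_\ft$, where
$y_\ft=\theta^nq^{-d_\ft}m(\ft)$. Suppose that $m(\ft)\ne0$. Then
$d_\ft\le n/8$, because $y_\ft\in\cO$. Also $d_\ft\ge n/8$, by Donaldson's
diagonalization theorem for $C\cup-B$. So $\Min(\ft)$ consists of the
$\nu(\ft)$ vectors of square $-n$, and $y_\ft(0)=2^nm(\ft)$.

For $K\in\mathcal K$ inducing $\ft$, put $f(K)=2^nm(\ft)/\nu(\ft)$ if $K^2=-n$,
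and $f(K)=0$ otherwise. Lemma~\ref{interpolate} gives a solution
$a\in\A_\cO(C)$ with $\hat a=f$. By Theorem~\ref{main}(b) and
Lemma~\ref{descent}(b), it differs from a solution in $\A(C)$ by an
$\cO$-linear combination of elements of $\A(C)$ killed by $\Theta_C$. By
Theorem~\ref{main}(a), \eqref{insert} equals $\D_{X_B}(\eta)$ for that solution
and vanishes for those elements. So $\D_{X_B}(\eta)$ is the right side of
\eqref{insert} with $\hat a=f$.
\end{proof}

Consider the chain $C_p$ and its rational ball $B_p$. Here
$C_p\cup-B_p=\#(p-1)\CPb$, and $H_2(C_p)$ consists of the classes
$\sum n_ie_i$ with $\sum n_i\equiv0\pmod p$ \cite[\S3]{FS1}. So the constant
attached to $\kappa_s$ in \cite[Theorem 5.11]{FS1} may be taken to be
$2^{p-1}/\binom{p-1}{j}$ if $\kappa_s|_{C_p}=\sum\pm e_i$ with $j$ minus signs,
and $0$ otherwise. The cases $j=0$ and $j=p-1$ give the formula of \cite{FS1}
for taut embeddings. For a log transform on a fiber $f$ all signs occur, each
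with coefficient $2^{1-p}$, and we recover the factor
$\sum_je^{(p-1-2j)f/p}=\sinh(f)/\sinh(f/p)$.

\begin{proof}[Proof of Theorem~\ref{sharp}]
By \cite{GaS}, $C$ has a symplectic form with convex boundary for which the
spheres are symplectic. By \cite[Theorem 1.13]{EMM}, its boundary has a simply
connected concave filling which contains a symplectic torus of square zero with
simply connected complement. Glue this to $C$, and take the fiber sum with a
$K3$ surface along the torus. The result $X$ is symplectic and simply
connected, with $b^+>1$. It contains a nucleus of the $K3$ surface, and hence a
surface of genus $2$ and square $2$. So it has simple type
\cite[Theorem 8.1]{KM1}. Perturb and scale the symplectic form $\omega$ to be
integral. By Sivek \cite[Theorem 1.1]{Si}, $K_X$ is a basic class, and every
basic class satisfies $\kappa\cdot\omega\le K_X\cdot\omega$.

Let $K=K_X|_C$. Since $C$ is not rational, Artin's criterion \cite{A} gives a
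nonzero effective cycle $E$ in $C$ with $E^2+K\cdot E\ge0$. Thus
$d(K+2E)\le d(K)$. Since $E\cdot\omega>0$, the class $K_X+2E$ is not basic.

Put $f(K)=1$. If $K$ minimizes $d$ in its coset, then so does $K+2E$, and in
that case put $f(K+2E)=-1$. Let $f$ vanish on the rest of $\mathcal K$. By
Lemma~\ref{interpolate} there is an $a\in\A_\cO(C)$ with $\Theta_C(a)=0$ and
$\hat a=f$. On the right side of \eqref{insert}, the coefficient of
$e^{K_X\cdot\eta}$ is then the coefficient of $K_X$ in $\D_X$, which is not
zero. By Lemma~\ref{descent}(b), \eqref{insert} is also nonzero for some
$a\in\A(C)$ with $\Theta_C(a)=0$.
\end{proof}

\end{document}
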